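\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\triangleright}
\newcommand{\db}[1]{[\![#1]\!]}
\newcommand{\scal}[1]{\langle #1\rangle}

\title{Normal ordering and the post-Lie algebras\\ of Regularity Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

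\begin{document}
\maketitle

\begin{abstract}
Bruned and Katsetsiadis proved that the recentering Hopf algebra of Regularity Structures comes from the universal envelope of a post-Lie algebra, both for decorated trees and for multi-indices. We give a short proof of their theorem whose only external ingredient is the Poincar\'e--Birkhoff--Witt theorem. Once decorated trees are read as ordered words in an enveloping algebra, deformed grafting is the sum of a left multiplication and a derivation. The post-Lie identity and the duality with the deformed Butcher--Connes--Kreimer coproduct both follow from this fact.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In the theory of Regularity Structures \cite{reg}, the solution of a singular SPDE is described near each point by an expansion indexed by decorated trees. Moving the base point of this expansion is called recentering. It is governed by a commutative Hopf algebra \cite{reg,BHZ}, whose coproduct $\Delta_2$ is the Butcher--Connes--Kreimer coproduct corrected by Taylor terms. Linares, Otto and Tempelmayr \cite{LOT} built a counterpart in which trees are replaced by multi-indices, starting from a Lie algebra $L$ of derivations.

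Without the Taylor terms, the dual Hopf algebra is the envelope of the pre-Lie algebra of grafting \cite{OG}. With them, one needs post-Lie algebras \cite{Val}, to which the Guin--Oudom construction of \cite{OG} was extended in \cite{ELM}. This was discovered by Bruned and Katsetsiadis \cite{BK}. They defined a bracket $[.,.]_0$ and a product $\tr$ on $L$, and also on the span $\CV$ of the planted trees and of the monomials $X_i$. We write $U(\CV_0)$, $U(L_0)$ for the envelopes with respect to $[.,.]_0$, with their usual coproduct $\delta$ and their Guin--Oudom product $*$. We write $U(\CV)$, $U(L)$ for the envelopes with respect to $\db{x,y}=[x,y]_0+x\tr y-y\tr x$. The main theorem of \cite{BK} is the following; all the definitions are recalled below.

\begin{theorem}\label{thm:main}
The spaces $\CV$ and $L$ are post-Lie algebras. Moreover:
\begin{enumerate}
\item The Hopf algebra $U(\CV)$ is isomorphic to $(U(\CV_0),*,\delta)$, which is the dual of the recentering Hopf algebra. Thus $*$ is the product $\star_2$ dual to $\Delta_2$, and $I_b(\sigma\star_2\tau)=\sigma\tr I_b(\tau)$ for every $\sigma=X^k\prod_jI_{a_j}(\sigma_j)$ and every decorated tree $\tau$.
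\item On $L$, the bracket $\db{.,.}$ is the commutator of derivations. The Hopf algebra $U(L)$ is isomorphic to $(U(L_0),*,\delta)$, and this isomorphism yields the partially symmetric basis of \cite{LOT}.
\end{enumerate}
\end{theorem}

For trees, the proof in \cite{BK} rests on the work of Bruned and Manchon \cite{BM}. From there it takes the pre-Lie identity for the deformed grafting of \cite{BCCH}, the construction of $\star_2$ from a second pre-Lie product called plugging, the duality between $\star_2$ and $\Delta_2$, and a formula for $\star_2$ in terms of grafting. It then proves a commutation relation between grafting and raising decorations, checks the post-Lie axioms case by case, and compares $*$ with $\star_2$ by induction. Later work has placed the construction in wider settings: planar trees \cite{Rahm}, deformation theory \cite{BST}, and general deformations of grafting by tree-compatible maps \cite{Foi25}. For multi-indices, Jacques and Zambotti \cite{JZ} simplified and generalised it by working with the derivations of an arbitrary commutative algebra.

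Our proof needs none of the results of \cite{BM}, and neither the commutation relation nor the case analysis. By the Poincar\'e--Birkhoff--Witt (PBW) theorem, decorated trees are the ordered words of the non-commutative algebra $U(\CV_0)[\Xi]$. Let $r_x$ be the operator which grafts $x$ if $x$ is a planted tree, and which raises a node decoration if $x=X_i$. Separating the root from the other nodes gives
\begin{equation}\label{eq:intro}
r_x\tau=x\tau+\nabla_x\tau,\qquad \nabla_xI_a(\tau)=I_a(r_x\tau),
\end{equation}
where $\nabla_x$ is a derivation which kills $\Xi$ and the $X_i$. All the Taylor terms come from reordering the word $x\tau$. By \eqref{eq:intro}, the defect in the post-Lie identity is a derivation which kills $\Xi$ and the $X_i$ and commutes with every $I_a$. It is therefore zero. The duality with $\Delta_2$ then only has to be checked on generators, where it is read off from the formula defining $*$.

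The starting point of this argument is already in \cite[Sec.~4]{BK}. After proving their theorem, the authors note that their product is left grafting of planar trees modulo the relations of $U(\CV_0)$, and \eqref{eq:intro} is a reformulation of that observation. Our contribution is to establish it first and to derive the theorem from it. Recursions like \eqref{eq:intro} are classical for undeformed trees \cite{OG,MKW}, and so is the use of symmetry factors and recursive formulae to prove duality \cite{Hof,OG}. For the general facts on envelopes and for multi-indices, we give condensed versions of known arguments, credited where they occur.

The paper is organised as follows. Section~\ref{sec:post} contains what we need on post-Lie algebras, including a proof of the isomorphism theorem of \cite{ELM}. Section~\ref{sec:objects} introduces decorated trees and multi-indices, together with their commutation rules. The two parts of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:trees} and~\ref{sec:multi}.

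\section{Post-Lie algebras and their envelopes}\label{sec:post}

All vector spaces are real. A bracket without subscript is the commutator of operators.

\begin{definition}
Let $(\g,[.,.]_0)$ be a Lie algebra with a bilinear product $\tr$. For $x,y\in\g$, set
\[
\nabla_xy=x\tr y,\qquad \db{x,y}=[x,y]_0+x\tr y-y\tr x,\qquad R_{x,y}=[\nabla_x,\nabla_y]-\nabla_{\db{x,y}}.
\]
One says that $\g$ is a \emph{post-Lie algebra} if every $\nabla_x$ is a derivation of $[.,.]_0$ and every $R_{x,y}$ vanishes.
\end{definition}

Expanding $R_{x,y}z=0$ gives the usual form of the second axiom in terms of associators. Assume for the moment only the first axiom. Then $\nabla_x$ extends uniquely to a derivation of $U(\g)$, and the formula for $R_{x,y}$ defines a derivation of $U(\g)$ as well. We write $\lambda_x$ for left multiplication by $x$ in $U(\g)$ and put
\[
\rho_x=\lambda_x+\nabla_x.
\]

\begin{lemma}\label{lem:curv}
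If every $\nabla_x$ is a derivation of $[.,.]_0$, then $[\rho_x,\rho_y]-\rho_{\db{x,y}}=R_{x,y}$ on $U(\g)$.
\end{lemma}

\begin{proof}
One has $[\lambda_x,\lambda_y]=\lambda_{[x,y]_0}$ and $[\nabla_x,\lambda_y]=\lambda_{x\tr y}$. Hence $[\rho_x,\rho_y]=\lambda_{\db{x,y}}+[\nabla_x,\nabla_y]$.
\end{proof}

We write $\delta A=\sum A^{(1)}\otimes A^{(2)}$ for the coproduct of an enveloping algebra, for which the elements of the Lie algebra are primitive. When $\g$ is post-Lie, one extends $\tr$ to $U(\g)$ by the rules
\begin{equation}\label{eq:GO}
\begin{gathered}
\one\tr B=B,\qquad (xA)\tr B=x\tr(A\tr B)-(x\tr A)\tr B,\\
A\tr(BC)=\sum(A^{(1)}\tr B)(A^{(2)}\tr C),
\end{gathered}
\end{equation}
for $x\in\g$ and $A,B,C\in U(\g)$. They force $x\tr B=\nabla_xB$, and then determine $A\tr B$ by induction on the length of $A$. The Guin--Oudom product is
\begin{equation}\label{eq:star}
A*B=\sum A^{(1)}(A^{(2)}\tr B).
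\end{equation}
The next result is \cite[Thm~3.4]{ELM}. We include a proof in order to be self-contained. The approach through $\rho$ is known: see \cite[Sec.~5]{MQS}, and \cite{Gri} for the pre-Lie case.

\begin{theorem}\label{thm:env}
Let $\g$ be a post-Lie algebra. Then $\bar\g=(\g,\db{.,.})$ is a Lie algebra, and $\nabla$ and $\rho$ extend to representations $u\mapsto\nabla_u$ and $u\mapsto\rho_u$ of $U(\bar\g)$ on $U(\g)$. The extension \eqref{eq:GO} exists, the map $\Phi(u)=\rho_u\one$ is a Hopf algebra isomorphism from $U(\bar\g)$ onto $(U(\g),*,\delta)$, and
\begin{equation}\label{eq:transport}
\Phi(u)\tr B=\nabla_uB,\qquad \Phi(u)*B=\rho_uB.
\end{equation}
\end{theorem}

\begin{proof}
The derivation $R_{x,y}$ vanishes on $\g$, hence on $U(\g)$. By Lemma~\ref{lem:curv}, both $\nabla$ and $\rho$ therefore send $\db{.,.}$ to the commutator. As $\rho_x\one=x$, the map $x\mapsto\rho_x$ is injective. So $\db{.,.}$ is a Lie bracket, and we obtain the two representations. Since $\Phi(x_1\cdots x_n)$ equals $x_1\cdots x_n$ plus shorter words, $\Phi$ is bijective by the PBW theorem. Next, one has
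\begin{align}
\nabla_u(BC)&=\sum(\nabla_{u^{(1)}}B)(\nabla_{u^{(2)}}C),\label{eq:a}\\
\rho_u(BC)&=\sum(\rho_{u^{(1)}}B)(\nabla_{u^{(2)}}C),\label{eq:b}\\
\delta(\rho_uB)&=\sum(\rho_{u^{(1)}}\otimes\rho_{u^{(2)}})\,\delta B.\label{eq:c}
\end{align}
Indeed, the $u$ satisfying any one of these identities form a subalgebra, so we may take $u=x\in\g$. The first two are then the Leibniz rule. The third holds separately for $\lambda_x$, because $x$ is primitive, and for $\nabla_x$, because it is a derivation which preserves $\g$.

Taking $B=\one$ in \eqref{eq:c} shows that $\Phi$ preserves the coproducts. Define $\tr$ on $U(\g)$ by the first identity in \eqref{eq:transport}. The rules \eqref{eq:GO} follow from $x\Phi(u)=\Phi(xu)-\nabla_x\Phi(u)$ and from \eqref{eq:a}. Taking $B=\one$ in \eqref{eq:b} gives the second identity in \eqref{eq:transport}. Finally, $\Phi(u)*\Phi(v)=\rho_u\rho_v\one=\Phi(uv)$.
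\end{proof}

The two post-Lie algebras of Theorem~\ref{thm:main} have a common shape. Let $e_0,\dots,e_d$ be the canonical basis of $\N^{d+1}$. For a vector space $M$, set
\[
\CV(M)=\bigoplus_{i=0}^d\R X_i\ \oplus\bigoplus_{a\in\N^{d+1}}I_a(M),
\]
where each $I_a(M)$ is a copy of $M$. By convention, $I_a=0$ if $a$ has a negative entry. We put
\begin{equation}\label{eq:bracket}
[X_i,X_j]_0=0,\qquad[I_a(p),I_b(q)]_0=0,\qquad[I_a(p),X_i]_0=I_{a-e_i}(p).
\end{equation}
The shifts $I_a(p)\mapsto I_{a-e_i}(p)$ commute, so $\CV(M)$ is a semidirect product of two abelian Lie algebras. Any linear map $x\mapsto r_x$ from $\CV(M)$ to $\mathrm{End}(M)$ defines a product on $\CV(M)$ by
\begin{equation}\label{eq:product}
x\tr X_i=0,\qquad x\tr I_a(p)=I_a(r_xp).
\end{equation}
This way of gathering a family of products into a single one goes back to \cite{Foi18}.

\begin{lemma}\label{lem:VM}
For the product \eqref{eq:product}, every $\nabla_x$ is a derivation of $[.,.]_0$, and
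\[
R_{x,y}X_i=0,\qquad R_{x,y}I_a(p)=I_a\big(([r_x,r_y]-r_{\db{x,y}})\,p\big).
\]
\end{lemma}

\begin{proof}
The map $\nabla_x$ kills the $X_i$, preserves the abelian ideal $\bigoplus_aI_a(M)$ and commutes with the shifts. It is therefore a derivation. The two formulae are immediate from \eqref{eq:product}.
\end{proof}

\section{Decorated trees, multi-indices and normal ordering}\label{sec:objects}

A decorated tree is a non-planar rooted tree with two kinds of edges. A kernel edge carries a decoration in $\N^{d+1}$. A noise edge ends in a bare leaf, on which no operation acts. The remaining nodes of a tree $\tau$ form the set $N_\tau$, and each $v\in N_\tau$ carries a decoration $\mathfrak n_v\in\N^{d+1}$. Let $\CT$ be the linear span of the decorated trees.

The tree product $\sigma\cdot\tau$ merges the two roots and adds their decorations. We write $X^k$ for a single node decorated by $k$, with $X_i=X^{e_i}$ and $\one=X^0$, and $\Xi$ for a single noise edge. The planted tree $I_a(\tau)$ is obtained by joining $\tau$ to a new root, decorated by $0$, through a kernel edge decorated by $a$. Every tree factorises as
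\begin{equation}\label{eq:tree}
\tau=\Xi^mX^k\prod_{j=1}^nI_{a_j}(\tau_j),
\end{equation}
uniquely up to the order of the planted factors. We call $\Xi$, the $X_i$ and the planted trees the \emph{generators}. We denote by $\CH\subset\CT$ the span of the trees with $m=0$.

The map $\Delta_2:\CT\to\CH\mathbin{\hat\otimes}\CT$ is the morphism of unital algebras, for the tree product, defined recursively by
\begin{equation}\label{eq:Delta}
\begin{gathered}
\Delta_2X_i=X_i\otimes\one+\one\otimes X_i,\qquad\Delta_2\Xi=\one\otimes\Xi,\\
\Delta_2I_a(\tau)=(\id\otimes I_a)\Delta_2\tau+\sum_{\ell\in\N^{d+1}}I_{a+\ell}(\tau)\otimes\frac{X^\ell}{\ell!}.
\end{gathered}
\end{equation}
See \cite{BHZ,Bru,BM}, where the order of the two tensor factors varies. Here $\hat\otimes$ allows formal infinite sums of pairs of trees. Such sums can be multiplied because a tree has finitely many factorisations. The \emph{recentering Hopf algebra} is $(\CH,\cdot,\Delta_2)$. As in \cite{BK}, we impose no condition on degrees; truncations are treated in Remark~\ref{rem:trunc}.

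Duality refers to the pairing for which distinct trees are orthogonal and $\scal{\tau,\tau}=S(\tau)$. The symmetry factor $S$ is given, for pairwise distinct $I_{a_j}(\tau_j)$, by
\[
S\Big(\Xi^mX^k\prod_jI_{a_j}(\tau_j)^{\beta_j}\Big)=m!\,k!\prod_j\beta_j!\,S(\tau_j)^{\beta_j}.
\]
The product $\star_2$ is the dual of $\Delta_2$, that is, $\scal{A\star_2B,\tau}=\scal{A\otimes B,\Delta_2\tau}$ for $A\in\CH$ and $B,\tau\in\CT$.

Set $\CV=\CV(\CT)$, the span of the $X_i$ and of the planted trees, with the bracket \eqref{eq:bracket}. Order its basis so that the $X_i$ come first. By the PBW theorem, reading \eqref{eq:tree} as a word identifies the vector spaces
\[
\CH=U(\CV_0),\qquad\CT=U(\CV_0)[\Xi],
\]
where $\Xi$ is a central variable, which we declare to be primitive. \emph{From now on, juxtaposition denotes the non-commutative product of $U(\CV_0)[\Xi]$, and the tree product is always written with a dot.} Subwords of an ordered word are ordered, so $\delta$ is given on trees by the same binomial formula as in a polynomial algebra. Comparing with the factorials in $S$, we get
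\begin{equation}\label{eq:pairing}
\scal{B,\sigma\cdot\tau}=\scal{\delta B,\sigma\otimes\tau}.
\end{equation}

We now recall how $\CV$ acts on trees. For $v\in N_\tau$, let $\uparrow_v^\ell$ add $\ell$ to $\mathfrak n_v$, and let $\sigma\curvearrowright_v^a\tau$ be the tree obtained by joining the root of $\sigma$ to $v$ through a kernel edge decorated by $a$. Terms with a negative decoration are zero. We set
\begin{equation}\label{eq:r}
r^v_{X_i}\tau=\ \uparrow_v^{e_i}\tau,\qquad
r^v_{I_a(\sigma)}\tau=\sum_{\ell\in\N^{d+1}}\binom{\mathfrak n_v}{\ell}\,\sigma\curvearrowright_v^{a-\ell}(\uparrow_v^{-\ell}\tau),\qquad
r_x\tau=\sum_{v\in N_\tau}r_x^v\tau,
\end{equation}
and extend linearly. In the notation of \cite{BM,BK}, $r_{X_i}$ is the operator $\uparrow^i$ and $r_{I_a(\sigma)}\tau$ is the deformed grafting $\sigma\,\widehat\curvearrowright^a\,\tau$.

\begin{proposition}[Normal ordering]\label{prop:order}
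\leavevmode
\begin{enumerate}
\item[(a)] For $x\in\CV$ and a tree $\tau$, one has $r_x^{\mathrm{root}}\tau=x\tau$.
\item[(b)] Let $A$ and $B$ be trees. Every tree occurring in $AB$ has as many edges at its root as $A$ and $B$ together, and its root decoration is at least that of $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\theta_i$ be the derivation $F\mapsto FX_i-X_iF$, which sends $I_a(\sigma)$ to $I_{a-e_i}(\sigma)$. Right multiplication by $X_i$ is $\lambda_{X_i}+\theta_i$, and the operators $\lambda_{X_i}$, $\theta_j$ all commute. The binomial theorem gives
\begin{equation}\label{eq:order}
FX^k=\sum_\ell\binom k\ell X^{k-\ell}\,\theta^\ell F,\qquad\text{in particular}\qquad
I_a(\sigma)X^k=\sum_\ell\binom k\ell X^{k-\ell}I_{a-\ell}(\sigma).
\end{equation}
The second identity proves (a) for planted $x$, and (a) is clear for $x=X_i$. The first identity proves (b), since $\theta_i$ maps a product of $n$ planted trees to a sum of such products.
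\end{proof}

We turn to multi-indices. Following \cite{LOT}, consider the polynomials in the variables $z_k$, $k\in\N$, and $z_n$, $n\in\N^{d+1}\setminus\{0\}$. A multi-index $\gamma$ labels the monomial $z^\gamma=\prod_kz_k^{\gamma(k)}\prod_nz_n^{\gamma(n)}$, which is given the weight $[\gamma]=\sum_kk\gamma(k)-\sum_n\gamma(n)$. One has the derivations
\[
D^{(0)}=\sum_{k\in\N}(k+1)z_{k+1}\partial_{z_k},\qquad D^{(n)}=\partial_{z_n}\quad(n\neq0),\qquad\partial_i=\sum_{n\in\N^{d+1}}(n_i+1)z_{n+e_i}D^{(n)},
\]
where only finitely many terms act non-trivially on a given polynomial. Each $D^{(n)}$ raises the weight by one, and $\partial_i$ preserves it.

Put $E_n=D^{(n)}/n!$ and, for $n\ne0$, $w_n=n!\,z_n$. Then $\partial_i=\sum_nw_{n+e_i}E_n$, while $E_nw_m$ is $1$ if $n=m$ and $0$ otherwise. It follows that
\begin{equation}\label{eq:comm}
[E_n,E_m]=0,\qquad[E_n,\partial_i]=E_{n-e_i},\qquad[\partial_i,\partial_j]=0,
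\end{equation}
with $E_n=0$ if $n$ has a negative entry. Indeed, distinct $E_n$ involve disjoint sets of variables, which gives the first relation and then the second. For the third, $[\partial_i,\partial_j]=\sum_n(w_{n+e_i+e_j}E_n-w_{n+e_j}E_{n-e_i})$, which vanishes after shifting the index.

\section{The post-Lie algebra of decorated trees}\label{sec:trees}

\begin{definition}
We equip $\CV$ with the product \eqref{eq:product} associated with the operators \eqref{eq:r}:
\[
x\tr X_i=0,\qquad X_i\tr I_b(\tau)=I_b(\uparrow^i\tau),\qquad I_a(\sigma)\tr I_b(\tau)=I_b(\sigma\,\widehat\curvearrowright^a\,\tau).
\]
\end{definition}

This is the product $\widehat\tr$ of \cite{BK}. By Lemma~\ref{lem:VM}, it satisfies the first post-Lie axiom, so that $\nabla_x$, $\rho_x$ and $R_{x,y}$ are defined on $U(\CV_0)$. We extend all operators on $U(\CV_0)$ to $\CT$ by $\R[\Xi]$-linearity. In particular, $\nabla_x$ and $R_{x,y}$ are derivations of $\CT$ which kill $\Xi$ and the $X_i$, and Lemma~\ref{lem:curv} holds on $\CT$.

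\begin{proposition}\label{prop:key}
For every $x\in\CV$, one has $r_x=\rho_x$ on $\CT$.
\end{proposition}

\begin{proof}
Let $\tau$ be as in \eqref{eq:tree}. By Proposition~\ref{prop:order}(a), the root contributes $x\tau$ to $r_x\tau$. The nodes of $\tau_j$ contribute the word $\tau$ with its factor $I_{a_j}(\tau_j)$ replaced by $I_{a_j}(r_x\tau_j)=\nabla_xI_{a_j}(\tau_j)$. By the Leibniz rule, the sum of these terms over $j$ is $\nabla_x\tau$.
\end{proof}

For example, if $x=I_a(\sigma)$ and $\tau=X_iI_b(\Xi)$, then
\[
r_x\tau=\underbrace{X_iI_a(\sigma)I_b(\Xi)+I_{a-e_i}(\sigma)I_b(\Xi)}_{x\tau}+\underbrace{X_iI_b\big(\Xi I_a(\sigma)\big)}_{\nabla_x\tau}.
\]

\begin{theorem}\label{thm:trees}
The space $\CV$ is a post-Lie algebra, and the Hopf algebras $U(\CV)$ and $(U(\CV_0),*,\delta)$ are isomorphic. For $A\in\CH$ and $\tau\in\CT$, one has
\begin{equation}\label{eq:intertwine}
A\tr I_b(\tau)=I_b(A*\tau).
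\end{equation}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:VM}, Proposition~\ref{prop:key} and Lemma~\ref{lem:curv} give
\[
R_{x,y}I_a(\tau)=I_a\big(([\rho_x,\rho_y]-\rho_{\db{x,y}})\tau\big)=I_a(R_{x,y}\tau).
\]
Hence the derivation $R_{x,y}$ kills the tree \eqref{eq:tree} as soon as it kills all the $\tau_j$. By induction on the number of edges, $R_{x,y}=0$. So $\CV$ is post-Lie, and Theorem~\ref{thm:env} provides the isomorphism. Finally, $\nabla_xI_b=I_b\rho_x$ for $x\in\CV$ implies $\nabla_uI_b=I_b\rho_u$ for $u\in U(\CV)$. By \eqref{eq:transport}, this is \eqref{eq:intertwine}.
\end{proof}

\begin{remark}
We have shown that $[r_x,r_y]=r_{\db{x,y}}$. For two planted trees, this is the multi-pre-Lie identity for deformed grafting \cite{BCCH,BM}. For a planted tree and $X_i$, it is the commutation relation of \cite[Sec.~3]{BK}. These two inputs of the original proof are thus recovered as consequences.
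\end{remark}

\begin{theorem}\label{thm:dual}
For $A\in\CH$ and $B,\tau\in\CT$, one has
\begin{equation}\label{eq:dual}
\scal{A*B,\tau}=\scal{A\otimes B,\Delta_2\tau}.
\end{equation}
Thus $*=\star_2$ and, in view of \eqref{eq:pairing}, $(U(\CV_0),*,\delta)$ is the dual of the recentering Hopf algebra.
\end{theorem}

\begin{proof}
Define $\Delta'\tau\in\CH\mathbin{\hat\otimes}\CT$ by $\scal{A\otimes B,\Delta'\tau}=\scal{A*B,\tau}$ for all trees $A\in\CH$ and $B\in\CT$. We show that $\Delta'$ has the properties which define $\Delta_2$. Since $\scal{\,\cdot\,,\one}$ is the counit, $\Delta'\one=\one\otimes\one$. By \eqref{eq:pairing} and by \eqref{eq:c}, which extends to $B\in\CT$ by linearity in $\Xi$,
\[
\scal{A*B,\sigma\cdot\tau}=\sum\scal{A^{(1)}*B^{(1)},\sigma}\scal{A^{(2)}*B^{(2)},\tau}=\scal{A\otimes B,\Delta'\sigma\cdot\Delta'\tau}.
\]
So $\Delta'$ is multiplicative. It remains to compute $\scal{A*B,g}$ for a generator $g$, which we do from \eqref{eq:star}.

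Suppose first that $B$ has no edge, say $B=X^\ell$. Every $\nabla_x$ kills $B$, so $A*B=AX^\ell$. By Proposition~\ref{prop:order}(b), a generator can occur in $AX^\ell$ only if $A=X^k$ or $A=I_b(\tau)$. In the first case it is $X_i$, and $k+\ell=e_i$. In the second case it is $I_{b-\ell}(\tau)$, with coefficient $1$ by \eqref{eq:order}. As $S(X^\ell)=\ell!$ and $S(I_b(\tau))=S(\tau)$ for every $b$, these pairs $(A,B)$ contribute
\[
X_i\otimes\one+\one\otimes X_i\quad\text{to }\Delta'X_i,\qquad\sum_\ell I_{a+\ell}(\tau)\otimes\frac{X^\ell}{\ell!}\quad\text{to }\Delta'I_a(\tau).
\]

Suppose now that $B$ has an edge. The operators $\nabla_x$, hence the operators $A^{(2)}\tr{}$, change neither the root decoration of a tree nor the decorated edges at its root. If $A^{(1)}$ is a tree other than $\one$, Proposition~\ref{prop:order}(b) shows that each tree in $A^{(1)}(A^{(2)}\tr B)$ has at its root either at least two edges, or an edge and a non-zero decoration. Such a tree is not a generator. Therefore $\scal{A*B,g}=\scal{A\tr B,g}$. This vanishes for $g=X_i$. For $g=\Xi$, it equals $1$ if $(A,B)=(\one,\Xi)$ and $0$ otherwise. For $g=I_a(\tau)$, it vanishes unless $B=I_a(\sigma)$ for some $\sigma$, and then by \eqref{eq:intertwine} it equals $\scal{A*\sigma,\tau}=\scal{A\otimes\sigma,\Delta'\tau}$. These pairs contribute
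\[
\one\otimes\Xi\quad\text{to }\Delta'\Xi,\qquad(\id\otimes I_a)\Delta'\tau\quad\text{to }\Delta'I_a(\tau).
\]
Adding the two contributions, we find that $\Delta'$ satisfies \eqref{eq:Delta}. Hence $\Delta'=\Delta_2$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main} for decorated trees. Note that the coassociativity of $\Delta_2$ was not used; it follows from \eqref{eq:dual}. In \cite{BK}, the product $\star_2$ is handled through the explicit formula of \cite[Prop.~3.17]{BM}. We did not need that formula, but it is easily recovered.

\begin{corollary}
For $x_1,\dots,x_n\in\CV$ and a tree $\tau$, one has
\begin{equation}\label{eq:explicit}
(x_1\cdots x_n)\star_2\tau=\sum_{v_1,\dots,v_n\in N_\tau}r_{x_1}^{v_1}\cdots r_{x_n}^{v_n}\tau,
\end{equation}
where the nodes of $\tau$ keep their names in the intermediate trees.
\end{corollary}

\begin{proof}
For $\tau$ as in \eqref{eq:tree}, the identities \eqref{eq:star}, \eqref{eq:GO} and \eqref{eq:intertwine} give
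\[
A*\tau=\sum A^{(0)}\,\Xi^mX^k\prod_jI_{a_j}(A^{(j)}*\tau_j).
\]
For $A=x_1\cdots x_n$, the iterated coproduct distributes the letters, keeping their order, among the root and the $\tau_j$. Those sent to the root act by $r^{\mathrm{root}}$, by Proposition~\ref{prop:order}(a). Operations at distinct nodes commute, so \eqref{eq:explicit} follows by induction on $\tau$.
\end{proof}

For the word $X^k\prod_jI_{a_j}(\sigma_j)$, formula \eqref{eq:explicit} first performs the deformed grafting of all the $\sigma_j$ onto nodes of $\tau$, and then spreads $k=\sum_{v\in N_\tau}k_v$ over those nodes. This is the formula used in \cite{BK}, in which each decomposition of $k$ is to be counted with multiplicity $k!/\prod_vk_v!$.

\begin{remark}\label{rem:trunc}
The variants needed for a given equation are covered by the same proof. For several kernels and noises, take one copy of $\CT$ in $M$ for each kernel, and one central variable for each noise.

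Next, let $\deg$ be additive for the tree product, with $\deg X_i=s_i>0$ and $\deg I_a(\tau)=\deg\tau+\beta-\sum_is_ia_i$. Both $[.,.]_0$ and $\tr$ add degrees, so the $X_i$ and the planted trees of positive degree span a post-Lie subalgebra. Restricting \eqref{eq:dual} shows that its envelope is dual to the quotient of $(\CH,\cdot)$ by the planted trees of non-positive degree.

Finally, a normal rule \cite{BHZ} keeps only the generators $I_a(\tau)$ for which the edges leaving each node of $\tau$ form an allowed family, subfamilies of allowed families being allowed. The other planted trees span an ideal for both operations. Dividing by this ideal amounts, on the dual side, to passing to the subalgebra generated by the $X_i$ and the planted trees that are kept.
\end{remark}

\section{The post-Lie algebra of multi-indices}\label{sec:multi}

Here the operators $r_x$ are given from the start as derivations, and one only has to compute their commutators. This is in substance the argument of \cite{JZ}.

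Let $M$ be the span of the $z^\gamma$ with $[\gamma]\ge0$. Let $L$ be the span of the derivations $\partial_i$ and $z^\gamma D^{(n)}$, with $[\gamma]\ge0$ and $n\in\N^{d+1}$. None of them lowers the weight, so they preserve $M$. The linear map
\[
r:\CV(M)\to L,\qquad r_{X_i}=\partial_i,\qquad r_{I_a(p)}=pE_a,
\]
is onto. It is also injective. Indeed, if a finite sum $\sum_ic_i\partial_i+\sum_ap_aE_a$ vanishes, applying it to $w_n$ gives $\sum_ic_iw_{n+e_i}+p_n=0$ for every $n\neq0$. Choosing $n$ with $p_n=0$ gives $c_i=0$. Then $p_n=0$ for all $n\ne0$, and so $p_0=0$ too.

\begin{definition}
We identify $L$ with $\CV(M)$ through $r$, and equip it with the bracket \eqref{eq:bracket} and the product \eqref{eq:product}. Thus the only non-trivial brackets and products are
\[
[z^\gamma D^{(n)},\partial_i]_0=n_i\,z^\gamma D^{(n-e_i)},\qquad x\tr z^\gamma D^{(n)}=x(z^\gamma)\,D^{(n)}\quad(x\in L).
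\]
\end{definition}

These are the operations of \cite[Sec.~5]{BK}, where $\tr$ is denoted by $\widehat\blacktriangleright$.

\begin{theorem}\label{thm:multi}
The space $L$ is a post-Lie algebra, and $\db{.,.}$ is the commutator of derivations. The map $\Phi$ is a Hopf algebra isomorphism from $U(L)$ onto $(U(L_0),*,\delta)$. The elements
\begin{equation}\label{eq:basis}
\frac1{J!\,m!}\,\Phi^{-1}\Big(\partial_0^{m_0}\cdots\partial_d^{m_d}\prod_{(\gamma,n)}\big(z^\gamma D^{(n)}\big)^{J(\gamma,n)}\Big)
\end{equation}
form a basis of $U(L)$ and do not depend on the order of the factors $z^\gamma D^{(n)}$. Here $m\in\N^{d+1}$, and $J$ runs over the finitely supported $\N$-valued functions of the pairs $(\gamma,n)$ with $[\gamma]\ge0$.
\end{theorem}

\begin{proof}
By \eqref{eq:comm} and the Leibniz rule, one has for $p,q\in M$
\[
[pE_a,qE_b]=(pE_aq)E_b-(qE_bp)E_a,\qquad[pE_a,\partial_i]=pE_{a-e_i}-(\partial_ip)E_a,\qquad[\partial_i,\partial_j]=0.
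\]
These identities say that $[r_x,r_y]=r_{\db{x,y}}$. So $\db{.,.}$ is the commutator, and $L$ is post-Lie by Lemma~\ref{lem:VM}. Theorem~\ref{thm:env} gives the isomorphism. The words inside \eqref{eq:basis} form a PBW basis of $U(L_0)$, in which the $z^\gamma D^{(n)}$ commute with each other.
\end{proof}

To compare with \cite{LOT}, write $u\circ y=\Phi^{-1}(\Phi(u)y)$ for $u\in U(L)$ and $y$ in the span of the $z^\gamma D^{(n)}$. For $x\in L$, the identity $\rho_x(Ay)=(\rho_xA)y+A(x\tr y)$ gives
\[
\one\circ y=y,\qquad(xu)\circ y=x(u\circ y)-u\circ(x\tr y).
\]
For $y=z^\gamma D^{(n)}$, this is the recursion which defines the element written $z^\gamma uD^{(n)}$ in \cite[Sec.~4]{LOT}. Moreover, $\Phi$ sends $\partial_0^{m_0}\cdots\partial_d^{m_d}$ to the same word, because $\partial_i\tr\partial_j=0$. Hence \eqref{eq:basis} is the basis $D_{(J,m)}$ of \cite[(4.15)]{LOT}, taken as in \cite{BK} without the condition on homogeneities. This completes the proof of Theorem~\ref{thm:main}.

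\end{document}
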